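\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\kk}{\Bbbk}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\mathsf{T}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cost}{cost}

\title{Rank barriers for rigidity and linear circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many lower bounds in algebraic complexity come from substituting an object into a matrix of linear forms and computing the rank.
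We show that no constant factor gap in such a rank can prove that a matrix is rigid in the sense of Valiant, or that it requires linear circuits of superlinear size, in characteristic zero. In other characteristics we show this for gaps above an absolute constant.
For example, subadditivity of rank never certifies rigidity above $9n^2/r$ for an $n\times n$ matrix and target rank $r$, and this is sharp up to the constant.
The barriers are unconditional, and in characteristic zero they extend to matrices of polynomials of degree $n^{o(1)}$.
\end{abstract}

\medskip
{\footnotesize
\noindent\textbf{keywords:}\\
matrix rigidity, linear circuits, rank methods, barriers
}

\section{Introduction}

Unless stated otherwise, we work over an infinite field $\kk$ of arbitrary characteristic, and all vector spaces have finite dimension.

\subsection{Rigid matrices}

A matrix is rigid if its rank stays high after any small number of its entries is altered.
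More precisely, the \emph{rigidity} $R_A(r)$ of $A\in\Mat_{m\times n}$ is the least number of entries one has to change to obtain a matrix of rank at most $r$.
It is convenient to count the changes row by row, so we set
\[
 \cN(r,t):=\{A_1+A_2 \mid \rk A_1\leqslant r,\ A_2 \text{ has at most $t$ nonzero entries in each row}\}.
\]
Every $A\in\cN(r,t)$ satisfies $R_A(r)\leqslant mt$.

The interest in this notion comes from a theorem of Valiant \cite{Val}.
If $n\times n$ matrices are computed by linear circuits of fan-in two, size $O(n)$ and depth $O(\log n)$, then for every fixed $\delta>0$ they lie in $\cN(O(n/\log\log n),n^\delta)$.
A general matrix does not lie there, but exhibiting explicit examples has been a central problem since 1977.
The classical explicit bound is
\begin{equation}\label{equ_classical}
   R_A(r)=\Omega\Bigl(\frac{n^2}{r}\log\frac nr\Bigr),
\end{equation}
due to Friedman \cite{Fri} and to Shokrollahi, Spielman and Stemann \cite{SSS}. It is far too weak for Valiant's application.

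\subsection{Rank tests}\label{sec_intro_tests}

\begin{defin}
A \emph{test} on a vector space $W$ is a matrix $M$, of any size, whose entries are polynomial functions on $W$.
Its \emph{degree} is the largest degree of an entry, and it is \emph{linear} if all the entries are linear forms.
For $X\subset W$ we write
\[
   \rho_M(X):=\max\{\rk M(x)\mid x\in X\},\qquad \rho_M:=\rho_M(W).
\]
\end{defin}

Let $L$ be a nonzero linear test on $\Mat_{m\times n}$.
Denote by $\kappa_1$ its largest rank on matrices of rank one, and by $\kappa_0$ its largest rank on the matrix units $E_{ij}$.
Since rank is subadditive,
\begin{equation}\label{equ_method}
   R_A(r)\geqslant \frac{\rk L(A)-r\kappa_1}{\kappa_0}.
\end{equation}
This is the \emph{rank method} for rigidity.

One can be more ambitious, use many tests together, and estimate their ranks on the easy objects by any means whatsoever.
We say that tests $M_1,\dots,M_N$ \emph{separate $A$ from $X$ with gap $\gamma$} if for each $x\in X$ there is an index $\nu$ such that $\rk M_\nu(A)>\gamma\cdot\rk M_\nu(x)$.
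For instance, \eqref{equ_classical} is obtained in this way, the tests being all the submatrices of a fixed size, see Appendix~\ref{sec_appendix}.
To exclude a separation for all $A$ at once, it suffices to find a single $x\in X$ with $\rk M_\nu(x)\geqslant\rho_{M_\nu}/\gamma$ for every $\nu$.

Efremenko, Garg, Oliveira and Wigderson \cite{EGOW} proved barriers for linear tests in the cases of tensor rank and Waring rank.
They asked for barriers in other models of computation, and for barriers against nonlinear maps of low degree.
In this article we answer both questions for rigidity and for linear circuits.

\subsection{The barriers}

Our first result is an inequality satisfied by all linear tests.

\begin{thm}[Square root inequality]\label{thm_sqrt}
Let $L$ be a linear test on $\Mat_{m\times n}$ and let $\kappa_1$ be its largest rank on matrices of rank one. Then
\[
   \rho_L^2\leqslant 36\,\kappa_1\sum_{i,j}\rk L(E_{ij}).
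\]
In particular, for $r\geqslant1$ the right hand side of \eqref{equ_method} never exceeds $9mn/r$.
\end{thm}

From it we derive a barrier for any finite family of linear tests.

\begin{thm}[Barrier for rigidity]\label{thm_rigidity}
Let $L_1,\dots,L_N$ be linear tests on $\Mat_{m\times n}$ and let $r,t$ be positive integers with
\[
   t\geqslant \frac{18n}{r}\Bigl(1+\frac{\ln N}{r}\Bigr).
\]
Then there exists $A\in\cN(r,t)$ such that $\rk L_\nu(A)\geqslant\frac14\rho_{L_\nu}$ for all $\nu$.
\end{thm}

For square matrices this says that $2^{O(r)}$ tests with gap $4$ cannot certify rigidity above $O(n^2/r)$, and that $(n/r)^{O(r)}$ such tests cannot improve on \eqref{equ_classical}.
Both statements are sharp up to constants, as we check in Appendix~\ref{sec_appendix}.

One might hope to bypass rigidity and apply a test directly to the matrices computed by small circuits.
This fails too.
An \emph{addition circuit} is a linear circuit that only adds and uses no scalars, see Section~\ref{sec_circuits} for the definitions.

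\begin{thm}[Barrier for circuits]\label{thm_circuits}
Let $\kk$ be any field, possibly finite, and let $L$ be a linear test on $\Mat_{n\times n}$.
Each of the following classes of addition circuits computes some matrix $A$ with $\rk L(A)\geqslant\frac18\rho_L$:
\begin{itemize}
 \item circuits of fan-in two, size $O(n)$ and depth $O(\log n)$;
 \item circuits of depth $2$ and size $n(\log n)^{O(1)}$;
 \item circuits of depth $4$ and size $n\,2^{O(\log^* n)}$.
\end{itemize}
The implied constants are absolute.
\end{thm}

Thus an estimate of the form $\rk L(A)\leqslant\lambda\cdot\text{size}(A)$ never yields a superlinear lower bound, even in logarithmic depth.
Corollary~\ref{cor_trilinear} is the analogue for trilinear forms.

Finally, passing to nonlinear tests, or to a gap close to $1$, gains at most a polynomial factor.

\begin{thm}[Barrier for nonlinear tests]\label{thm_nonlinear}
Suppose $\kk$ has characteristic $0$. Let $D\geqslant1$, $0<\eps<1$ and $T:=\lceil 64(D/\eps)^3\rceil$.
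\begin{enumerate}
 \item[(i)] Let $N,r,t$ be as in Theorem~\ref{thm_rigidity}. For any tests $M_1,\dots,M_N$ of degree at most $D$ on $\Mat_{m\times n}$ there exists $A\in\cN(Tr,Tt)$ with $\rk M_\nu(A)\geqslant(1-\eps)\rho_{M_\nu}$ for all $\nu$.
 \item[(ii)] For any test $M$ of degree at most $D$ on $\Mat_{n\times n}$ there exists $A$ with $\rk M(A)\geqslant(1-\eps)\rho_M$ which is computed by a linear circuit of fan-in two, size $O(Tn)$ and depth $O(\log(Tn))$.
\end{enumerate}
\end{thm}

Take $m=n$ and $r=\lfloor n/(T\log n)\rfloor$ in (i).
It follows that $\exp(n^{1+o(1)})$ tests of degree $n^{o(1)}$, with gap $1+n^{-o(1)}$, cannot show that any matrix is rigid enough for Valiant's theorem.
We assume nothing about the size of the tests or about how they are constructed.

\subsection{Prior work}

The barriers of \cite{EGOW} were extended by Garg, Makam, Oliveira and Wigderson \cite{GMOW}.
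Ga{\l}\k{a}zka \cite{Gal} and Buczy\'nski \cite{Buc} explained them in terms of finite schemes and cactus varieties.
From this line of work we take one technique: a bound on the rank at a general point controls the derivatives at that point.
Applied to all matrices of rank one it gives only $\rho_L=O(n\kappa_1)$ for square matrices, which is trivial.
In Lemma~\ref{lem_key} we differentiate instead at a matrix of rank one with few nonzero rows, which is only approximately general.

For rigidity, limitations were known when the tests are submatrices.
Valiant \cite{Val} used superconcentrators to construct matrices with linear size circuits and no vanishing minor, and Lokam \cite{Lok} showed that looking for an untouched submatrix cannot improve \eqref{equ_classical}.
For linear circuits over finite fields, Raz \cite{Raz} recently observed that natural proofs cannot give bounds above $n(\log n)^{O(1)}$, under cryptographic assumptions.
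Theorem~\ref{thm_circuits} concerns a different class of proofs, but it is unconditional and reaches linear size.
We know of no earlier barrier for arbitrary linear tests in either problem.

Several of our tools are standard.
Lemma~\ref{lem_compression} goes back to Flanders \cite{Fla}.
Increasing a rank greedily until it is nearly maximal is the idea behind the approximation schemes of \cite{BJP} and \cite{BBJP}.
The recursions in Section~\ref{sec_circuits} have the shape familiar from the constructions of superconcentrators \cite{Val}, \cite{DDPW}, and the reduction to fan-in two is Golumbic's merging argument \cite{Gol}.

\subsection{Beyond the barriers}

Some restriction on the tests is unavoidable.
Kumar and Volk \cite{KV} proved that a nonzero polynomial of degree $n^{O(1)}$ vanishes on all matrices with $R_A(n/100)\leqslant n^2/100$.
This polynomial is a $1\times1$ test with infinite gap, so the factor $T$ in Theorem~\ref{thm_nonlinear} has to grow like a power of $D$.
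Our results leave room for tests of degree $n^{\Omega(1)}$, for gaps as small as $1+n^{-\Omega(1)}$, and for arguments that are not based on tests.
Over finite fields we treat only a single linear test.
We note that for small target ranks Alman \cite{Alm} has recently gone beyond \eqref{equ_classical}.

\section{Compressions}\label{sec_compressions}

This section collects the linear algebra used in all the proofs.
The locus where a test has rank at least a given number is Zariski open.
Since $\kk$ is infinite, finitely many tests on a vector space attain their maximal ranks at a common point, and $\rho_M$ equals the rank of $M$ over the field of rational functions.

We view a test as a polynomial map $M\colon W\to\Hom(E,F)$, with differential $d_yM$ at $y\in W$.
The \emph{compression} of $M$ at $y$ is the linear test $M_y$ on $W$ given by
\[
   M_y(x)\colon\ \ker M(y)\hookrightarrow E\xrightarrow{\ d_yM(x)\ }F\twoheadrightarrow\coker M(y).
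\]
For a linear test $L$ the middle map is just $L(x)$.

\begin{lemma}\label{lem_compression}
Let $x,y\in W$.
\begin{enumerate}
 \item[(a)] For any test $M$ and all but finitely many $c\in\kk$,
 \[ \rk M(y+cx)\geqslant\rk M(y)+\rk M_y(x).\]
 \item[(b)] For a linear test $L$ we have $\rk L_y(x)\leqslant\rk L(x)\leqslant \rk L_y(x)+2\rk L(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose bases in which $M(y)$ consists of an identity block $I_p$ and zeros. Then
\[
  M(y+cx)=\begin{pmatrix} I_p+O(c)&O(c)\\ O(c)&cM_y(x)+O(c^2)\end{pmatrix}.
\]
Take a nonzero $q\times q$ minor $\Delta$ of $M_y(x)$ and adjoin the first $p$ rows and columns.
The resulting minor of $M(y+cx)$ is $c^q(\Delta+O(c))$, a nonzero polynomial in $c$. This proves (a).
For (b), note that in these bases $L_y(x)$ is $L(x)$ with $p$ rows and $p$ columns deleted.
\end{proof}

We often compress repeatedly.
Given a linear test $L$ and a sequence $x_1,\dots,x_s\in W$, put
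\begin{equation}\label{equ_iteration}
   L^0:=L,\qquad L^\tau:=(L^{\tau-1})_{x_\tau},\qquad z_\tau:=\rk L^{\tau-1}(x_\tau),\qquad Z:=z_1+\dots+z_s.
\end{equation}
We call $z_\tau$ the \emph{gain} of the $\tau$-th step.

\begin{lemma}\label{lem_iteration}
In the notation \eqref{equ_iteration}:
\begin{enumerate}
 \item[(a)] for each $x\in W$ the sequence $\rk L^\tau(x)$ is nonincreasing and $\rk L(x)\leqslant 2Z+\rk L^s(x)$;
 \item[(b)] some linear combination $y$ of $x_1,\dots,x_s$ satisfies $\rk L(y)\geqslant Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is Lemma~\ref{lem_compression}(b) used $s$ times.
For (b), induction on $s$ applied to $L^1$ gives a combination $x$ of $x_2,\dots,x_s$ with $\rk L^1(x)\geqslant Z-z_1$.
By Lemma~\ref{lem_compression}(a) we may take $y=x_1+cx$ for a general $c$.
\end{proof}

\begin{lemma}\label{lem_general_steps}
Let $X\subset W$ be the image of a vector space under a polynomial map.
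Given finitely many linear tests on $W$ and $s\geqslant 1$, there exist $x_1,\dots,x_s\in X$ such that each of the given tests $L$, with its own total gain $Z$, satisfies $\rho_{L^s}(X)\leqslant Z/s$.
\end{lemma}

\begin{proof}
Let $x_\tau$ be the image of a general point, so that $z_\tau=\rho_{L^{\tau-1}}(X)$ for each of the tests.
Then $z_\tau\geqslant\rho_{L^s}(X)$ for all $\tau$ by Lemma~\ref{lem_iteration}(a).
\end{proof}

\begin{lemma}\label{lem_rounding}
For a linear test $L$ on $\kk^s$ there exists $x\in\{0,1\}^s$ with $\rk L(x)\geqslant\frac12\rho_L$.
\end{lemma}

\begin{proof}
We use the Schwartz--Zippel lemma with multiplicities \cite{DKSS}: if $f$ is a nonzero polynomial in $s$ variables and $S\subset\kk$ is finite and nonempty, then the average multiplicity of $f$ on $S^s$ is at most $\deg f/|S|$.
Let $f$ be a nonzero minor of $L$ of size $\rho_L$.
It has degree $\rho_L$, and its multiplicity at $x$ is at least $\rho_L-\rk L(x)$.
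Take $S=\{0,1\}$.
\end{proof}

\section{Sparse matrices and matrices of rank one}\label{sec_rigidity}

Let $v=(v_1,\dots,v_n)^\tr$ be a vector of indeterminates and $K:=\kk(v_1,\dots,v_n)$.
Standard basis vectors are denoted by $e_i$.
For a linear test $L$ on $\Mat_{m\times n}$ and $u\in\kk^m$ define
\[
   p_L(u):=\rk_K L(uv^\tr)=\max_{w\in\kk^n}\rk L(uw^\tr).
\]
The following lemma is the heart of the article.

\begin{lemma}\label{lem_key}
Suppose $u\in\kk^m$ and real numbers $\delta_1,\dots,\delta_m$ satisfy $p_L(u+ce_i)\leqslant p_L(u)+\delta_i$ for all $i$ and all $c\in\kk$. Then
\[
   \rho_L\leqslant 2p_L(u)+2\sum_{i=1}^m\delta_i+2\sum_{j=1}^n\rk L(ue_j^\tr).
\]
\end{lemma}

\begin{proof}
Consider the matrices $G:=L(uv^\tr)$ and $G_i:=L(e_iv^\tr)$ over $K$.
By assumption $\rk(G+cG_i)\leqslant\rk G+\delta_i$ for infinitely many $c$.
Hence, by Lemma~\ref{lem_compression}(a) over $K$, the map $\ker G\to\coker G$ induced by $G_i$ has rank at most $\delta_i$.
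Choose a matrix $G^+$ over $K$ with $GG^+G=G$.
Then $1-G^+G$ is a projection onto $\ker G$, and $1-GG^+$ is a projection whose kernel is the image of $G$.
Therefore $H_i:=(1-GG^+)G_i(1-G^+G)$ has rank at most $\delta_i$, and
\begin{equation}\label{equ_decomposition}
   G_i=P_iG+GQ_i+H_i,\qquad\text{where } P_i:=(1-GG^+)G_iG^+,\quad Q_i:=G^+G_i.
\end{equation}

Fix $A\in\Mat_{m\times n}$ and consider the derivations $\partial_i:=\sum_jA_{ij}\,\partial/\partial v_j$ of $K$, acting on matrices entrywise.
Writing $N_j:=L(ue_j^\tr)$, we have
\[
   \sum_i\partial_iG_i=L(A)\qquad\text{and}\qquad\partial_iG=\sum_jA_{ij}N_j .
\]
Apply $\partial_i$ to \eqref{equ_decomposition} and sum over $i$:
\begin{align*}
   L(A)={}&\Bigl(\sum_i\partial_iP_i\Bigr)G+G\Bigl(\sum_i\partial_iQ_i\Bigr)+\sum_i\partial_iH_i\\
   &+\sum_j\Bigl(\sum_iA_{ij}P_i\Bigr)N_j+\sum_jN_j\Bigl(\sum_iA_{ij}Q_i\Bigr).
\end{align*}
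Each of the first two terms has rank at most $p_L(u)$, and each of the last two has rank at most $\sum_j\rk N_j$.
Finally, factor $H_i$ through a space of dimension $\rk H_i$. The Leibniz rule then gives $\rk\partial_iH_i\leqslant2\delta_i$.
\end{proof}

Enlarging the support of $u$ lets us decrease the numbers $\delta_i$, at the price of increasing the last sum. We now balance these two effects.

\begin{proof}[Proof of Theorem~\ref{thm_sqrt}]
We may assume $L\neq0$.
Put $\sigma_i:=\sum_j\rk L(E_{ij})$ and $\sigma:=\sum_i\sigma_i$, so that $0<\kappa_1\leqslant\sigma$.
Let $\eta:=\sqrt{\kappa_1/\sigma}$, and for $u\in\kk^m$ let $\sigma(u)$ be the sum of $\sigma_i$ over all $i$ with $u_i\neq0$.
The function $p_L(u)-\eta\,\sigma(u)$ takes finitely many values. Choose $u$ at which it is maximal.

Since $\sigma(u+ce_i)\leqslant\sigma(u)+\sigma_i$, the hypothesis of Lemma~\ref{lem_key} holds with $\delta_i=\eta\sigma_i$.
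Comparing $u$ with the zero vector gives $\eta\,\sigma(u)\leqslant p_L(u)\leqslant\kappa_1$.
Hence $\sum_j\rk L(ue_j^\tr)\leqslant\sigma(u)\leqslant\kappa_1/\eta$, and the lemma yields
\[
  \rho_L\leqslant 2\kappa_1+2\eta\sigma+2\kappa_1/\eta=2\kappa_1+4\sqrt{\kappa_1\sigma}\leqslant6\sqrt{\kappa_1\sigma}.
\]
For the last claim use $\sigma\leqslant mn\kappa_0$.
With $\xi:=\sqrt{\kappa_1/\kappa_0}$, the right hand side of \eqref{equ_method} is at most $6\sqrt{mn}\,\xi-r\xi^2\leqslant9mn/r$.
\end{proof}

To handle many tests, we first compress until all matrices of rank one have small rank.
After that a random matrix unit has a small gain, while Theorem~\ref{thm_sqrt} bounds its expected gain from below.
Hence the total gain is very unlikely to be small.

\begin{proof}[Proof of Theorem~\ref{thm_rigidity}]
Choose $x_1,\dots,x_r$ by Lemma~\ref{lem_general_steps} applied to $L_1,\dots,L_N$ and to the set of matrices of rank at most one.
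Continue the sequence in $t$ rounds. In each round, for $i=1,\dots,m$ append a matrix unit $E_{ij}$, where $j$ is uniformly random and independent of all other choices.
We obtain $x_1,\dots,x_s$ with $s=r+mt$, and the linear span of this sequence is contained in $\cN(r,t)$.

Fix $L=L_\nu$, write $\rho:=\rho_L$ and use the notation \eqref{equ_iteration}. We claim that
\begin{equation}\label{equ_probability}
   \Pr[Z<\rho/4]<1/N.
\end{equation}
This implies the theorem.
Indeed, for some outcome the total gain of each $L_\nu$ is then at least $\rho_{L_\nu}/4$.
By Lemma~\ref{lem_iteration}(b), a general element $A$ of the span has the required ranks.

If $z_1+\dots+z_r\geqslant\rho/4$, then \eqref{equ_probability} is clear.
Otherwise $\kappa:=\rho/(4r)$ is positive, and for $\tau\geqslant r$ the test $L^\tau$ has rank at most $\kappa$ on all matrices of rank one.
In particular $0\leqslant z_\tau\leqslant\kappa$ for $\tau>r$.
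For such $\tau$, the expectation of $z_\tau$ conditioned on the earlier choices is
\[
   \mu_\tau=\frac1n\sum_j\rk L^{\tau-1}(E_{ij}),
\]
where $i$ is the row treated in step $\tau$.
Since $e^{-x}\leqslant1-x/2$ on $[0,1]$, the conditional expectation of $e^{-z_\tau/\kappa}$ is at most $e^{-\mu_\tau/(2\kappa)}$. Conditioning step by step,
\[
   \mathbb{E}\,e^Y\leqslant1\qquad\text{for}\qquad Y:=\frac1\kappa\sum_{\tau>r}\Bigl(\frac{\mu_\tau}2-z_\tau\Bigr).
\]

Suppose $Z<\rho/4=r\kappa$.
Then $\rho_{L^s}>\rho/2=2r\kappa$ by Lemma~\ref{lem_iteration}(a), so Theorem~\ref{thm_sqrt} gives $\sum_{i,j}\rk L^s(E_{ij})\geqslant r^2\kappa/9$.
Compression does not increase ranks, and each row is treated $t$ times, hence $\sum_{\tau>r}\mu_\tau\geqslant tr^2\kappa/(9n)$. Therefore
\[
   Y>\frac{tr^2}{18n}-r\geqslant\ln N.
\]
As $\mathbb{E}\,e^Y\leqslant 1$, the event $e^Y>N$ has probability less than $1/N$. This proves \eqref{equ_probability}.
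\end{proof}

\begin{cor}
Over a finite field, Theorem~\ref{thm_rigidity} holds for $N=1$ with $\frac1{16}$ in place of $\frac14$.
\end{cor}

\begin{proof}
Apply the theorem over the algebraic closure and write $A=UV^\tr+S$, where $U,V$ have $r$ columns and $S$ is the sparse part.
From now on let $S$ vary among the matrices supported on the same positions.
For fixed $V$, the matrix $L_1(UV^\tr+S)$ is linear in $(U,S)$, and for fixed $U$ it is linear in $(V,S)$.
Two applications of Lemma~\ref{lem_rounding} make all entries of $U,V,S$ equal to $0$ or $1$.
\end{proof}

\section{Circuits}\label{sec_circuits}

A \emph{linear circuit} is a finite acyclic directed multigraph with edges labelled by scalars, with $n$ \emph{inputs} having no incoming edges, and $n$ other vertices, the \emph{outputs}, having no outgoing edges.
It computes the matrix whose $(i,j)$ entry is the sum, over all paths from the $j$-th input to the $i$-th output, of the product of the labels.
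Its \emph{size} is the number of edges, its \emph{depth} is the length of a longest path, and its \emph{fan-in} is the largest indegree.
In an \emph{addition circuit} all labels equal $1$.

The term of low rank in Theorem~\ref{thm_rigidity} is too expensive to compute.
Our first goal is to replace $\cN(r,t)$ by a class of matrices that is suitable for recursion.
An \emph{$a\times b$ block} is a matrix whose nonzero entries lie in at most $a$ rows and at most $b$ columns.
A vector or a matrix is \emph{$a$-thin} if each of its columns has at most $a$ nonzero entries.

\begin{lemma}\label{lem_local_global}
Let $a,b$ be positive integers and $\kappa\geqslant0$.
Suppose a linear test $L$ on $\Mat_{m\times n}$ has rank at most $\kappa$ on all $a\times b$ blocks and on all matrices $uw^\tr$ with $u\in\kk^m$ $a$-thin and $w\in\kk^n$. Then
\[
   \rho_L\leqslant\Bigl(4+\frac{6m}a+\frac{2n}b\Bigr)\kappa.
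\]
\end{lemma}

\begin{proof}
For $y\in\Mat_{m\times n}$ and $u\in\kk^m$ put
\[
   \Phi(y,u):=\rk_K\begin{pmatrix}L(y)&L(uv^\tr)\\0&L(y)\end{pmatrix}=2\rk L(y)+p_{L_y}(u).
\]
The equality follows by row and column operations in the bases used for Lemma~\ref{lem_compression}.
Start from $y=0$, $u=0$ and empty sets $I,J$, and perform the following moves as long as one of them is available.
\begin{itemize}
 \item \emph{Row move.} If $p_{L_y}(u+ce_i)>p_{L_y}(u)+3\kappa/a$ for some $i$ and $c$, replace $u$ by $u+ce_i$ and add $i$ to $I$.
 Then $\Phi$ grows by more than $3\kappa/a$ and $y$ is unchanged.
 \item \emph{Column move.} If $\rk L_y(ue_j^\tr)>\kappa/b$ for some $j$, replace $y$ by $y+cue_j^\tr$ with a general $c\in\kk$ and add $j$ to $J$.
 Then $\rk L(y)$ grows by more than $\kappa/b$ by Lemma~\ref{lem_compression}(a), and $\Phi$ does not drop by semicontinuity.
\end{itemize}
At all times $u$ is supported on $I$ and $y$ on $I\times J$.
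So after at most $a$ row moves and at most $b$ column moves we have $\rk L(y)\leqslant\kappa$, $p_{L_y}(u)\leqslant\kappa$ and $\Phi\leqslant3\kappa$.
On the other hand, $a$ row moves would force $\Phi>3\kappa$, and $b$ column moves would force $\rk L(y)>\kappa$.
Thus the process stops before either count is reached.

When no move is available, Lemma~\ref{lem_key} applied to $L_y$ gives $\rho_{L_y}\leqslant2\kappa+6m\kappa/a+2n\kappa/b$.
By Lemma~\ref{lem_compression}(b), $\rho_L\leqslant\rho_{L_y}+2\kappa$.
\end{proof}

Denote by $\cB(r,a,b)$ the set of sums of $r$ matrices, each of which is an $a\times b$ block.

\begin{lemma}\label{lem_one_side}
Let $r\geqslant1$, $a:=\lceil m/r\rceil$ and $b:=\lceil n/r\rceil$.
For every linear test $L$ on $\Mat_{m\times n}$ there is an $a$-thin matrix $U\in\Mat_{m\times r}$ such that
\[
   \rho_L\leqslant14\bigl(\rho_L(\cB(r,a,b))+\rho_L(U\cdot\Mat_{r\times n})\bigr).
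\]
\end{lemma}

\begin{proof}
Choose $U$ maximising the sum in the outer brackets, and let $\beta$ be the maximum.
Call a matrix a \emph{piece} if it is an $a\times b$ block or has the form $uw^\tr$ with $u$ $a$-thin.
Then $L$ has rank at most $\beta$ on any sum of at most $r$ pieces.
Starting from $y=0$, add a piece to $y$ whenever this increases $\rk L(y)$ by more than $\beta/r$.
This happens fewer than $r$ times, so the final $y$ satisfies $\rk L(y)\leqslant\beta$.
A multiple of a piece is a piece, so by Lemma~\ref{lem_compression}(a) the test $L_y$ has rank at most $\beta/r$ on all pieces.
By Lemma~\ref{lem_local_global}, $\rho_{L_y}\leqslant(4+8r)\beta/r\leqslant12\beta$. Hence $\rho_L\leqslant14\beta$.
\end{proof}

\begin{prop}\label{prop_two_sides}
Let $1\leqslant r\leqslant n$ and $a:=\lceil n/r\rceil$.
For every linear test $L$ on $\Mat_{n\times n}$ there are $a$-thin matrices $U,V\in\Mat_{n\times r}$ with entries in $\{0,1\}$ such that
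\[
   \rho_L\leqslant784\bigl(\rho_L(\cB(r,a,a))+\rho_L(U\cdot\Mat_{r\times r}\cdot V^\tr)\bigr).
\]
\end{prop}

\begin{proof}
Lemma~\ref{lem_one_side} applied to $L$ gives $U$.
Applied again, with the same $r$, to the test $B\mapsto L(UB^\tr)$ on $\Mat_{n\times r}$, it gives $V$.
If $B$ is an $a\times1$ block, then $UB^\tr$ is an $a\times a$ block. Therefore
\[
   \rho_L\leqslant(14+14^2)\,\rho_L(\cB(r,a,a))+14^2\,\rho_L(U\cdot\Mat_{r\times r}\cdot V^\tr).
\]
Fix $C$ maximising $\rk L(UCV^\tr)$.
Apply Lemma~\ref{lem_rounding} to the entries in the support of $U$, and then to those in the support of $V$.
This loses a factor of at most $4$ in the last term.
\end{proof}

A \emph{template} $\Gamma$ is a circuit in which each label is either $1$ or a variable, and each path from an input to an output has exactly one edge labelled by a variable. Variables may repeat.
Substituting scalars for the variables, we obtain a linear space of matrices $\Lambda(\Gamma)\subset\Mat_{n\times n}$. Define
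\[
   \cost(\Gamma):=(\text{number of edges})+\frac{\text{number of paths from inputs to outputs}}{n^2}.
\]
The second summand is needed only for the reduction to fan-in two.
If we glue templates with disjoint sets of variables along their inputs and outputs, then both the spaces and the costs add up, and the depth is the maximum of the depths.

For $d\geqslant1$ let $h_d(n)$ be the least number such that every linear test $L$ on $\Mat_{n\times n}$ admits a template $\Gamma$ of depth at most $d$ and cost at most $h_d(n)$ with $\rho_L(\Lambda(\Gamma))\geqslant\frac14\rho_L$.
The complete bipartite graph shows that $h_d(n)\leqslant2n^2$.
The fraction $\frac14$ could be replaced by any smaller constant:

\begin{lemma}\label{lem_boost}
Let $s$ be a positive integer.
Suppose every linear test $L$ on $\Mat_{n\times n}$ admits a template $\Gamma$ of depth at most $d$ and cost at most $h$ with $\rho_L(\Lambda(\Gamma))\geqslant\rho_L/(2s)$.
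Then $h_d(n)\leqslant sh$.
\end{lemma}

\begin{proof}
For $\tau=1,\dots,s$ apply the hypothesis to $L^{\tau-1}$. We get a template $\Gamma_\tau$ and $x_\tau\in\Lambda(\Gamma_\tau)$ with $z_\tau\geqslant\rho_{L^{\tau-1}}/(2s)\geqslant\rho_{L^s}/(2s)$.
Hence $\rho_{L^s}\leqslant2Z$, and $\rho_L\leqslant4Z$ by Lemma~\ref{lem_iteration}(a).
Glue the templates $\Gamma_\tau$ and use Lemma~\ref{lem_iteration}(b).
\end{proof}

\begin{prop}\label{prop_recursion}
There is an absolute constant $C_1\geqslant1$ such that for $d\geqslant1$, $1\leqslant r\leqslant n$ and $a=\lceil n/r\rceil$,
\begin{align}
   h_{d+2}(n)&\leqslant C_1\max\{r\,h_{d+2}(a),\ n+h_d(r)\},\label{equ_recursion}\\
   h_2(n)&\leqslant C_1\max\{r\,h_2(a),\ a\,h_2(r)\}.\label{equ_recursion_two}
\end{align}
\end{prop}

\begin{proof}
Let $d'$ be the target depth, that is $d+2$ or $2$, and let $L$ be a linear test.
By Lemma~\ref{lem_boost} it suffices to find a template of depth at most $d'$ which attains an absolute constant fraction of $\rho_L$, and whose cost is at most four times the relevant maximum.
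One of the two terms in Proposition~\ref{prop_two_sides} is at least $\rho_L/1568$.

Suppose it is the first one.
Then $\rho_L(W_1+\dots+W_r)\geqslant\rho_L/1568$, where each $W_\tau$ is the space of matrices supported on some $a$ rows and $a$ columns.
For $\tau=1,\dots,r$ apply the definition of $h_{d'}(a)$ to the restriction of $L^{\tau-1}$ to $W_\tau$.
We get a template $\Gamma_\tau$ on the corresponding inputs and outputs, and $x_\tau\in\Lambda(\Gamma_\tau)$ with $4z_\tau\geqslant\rho_{L^{\tau-1}}(W_\tau)\geqslant\rho_{L^r}(W_\tau)$.
By Lemma~\ref{lem_iteration}(a),
\[
   \rho_L(W_1+\dots+W_r)\leqslant2Z+\sum_\tau\rho_{L^r}(W_\tau)\leqslant6Z.
\]
The glued template attains rank at least $Z$ by Lemma~\ref{lem_iteration}(b). Since $a\leqslant n$, it costs at most $r\,h_{d'}(a)$.

Suppose it is the second one.
Apply the definition of $h_d(r)$, respectively of $h_2(r)$, to the test $C\mapsto L(UCV^\tr)$, and let $\Gamma$ be the resulting template.
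The space $U\Lambda(\Gamma)V^\tr$ attains a constant fraction of $\rho_L$, and it remains to realise it by a template.
For \eqref{equ_recursion}, attach to $\Gamma$ one layer of edges computing $V^\tr$ and one computing $U$. This adds at most $2ra\leqslant4n$ edges.
For \eqref{equ_recursion_two}, delete the edges of $\Gamma$ which lie on no path from an input to an output, and subdivide each edge from an input to an output, labelling the new edge by $1$.
Then replace each edge leaving the $g$-th input by copies leaving the new inputs $j$ with $V_{jg}=1$, and do the same with the outputs and $U$.
This multiplies the number of edges by at most $2a$.
In both constructions the number of paths is multiplied by at most $a^2\leqslant4n^2/r^2$.
Thus the cost is at most $4n+4h_d(r)$, respectively $4a\,h_2(r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_circuits}]
Addition circuits are defined over the prime field, and extending the field does not decrease $\rho_L$. So we may assume $\kk$ is infinite.
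Given a template attaining $\frac14\rho_L$, use Lemma~\ref{lem_rounding} to substitute $0$ or $1$ for its variables, and delete the edges labelled $0$.
We get an addition circuit attaining $\frac18\rho_L$.
Hence we need to estimate $h_d(n)$. Put $f_d(n):=\max_{n'\leqslant n}h_d(n')/n'$.

For depth $2$, take $r=\lceil\sqrt n\,\rceil$ in \eqref{equ_recursion_two}.
Then $a\leqslant r$ and $ra\leqslant2n$, so $f_2(n)\leqslant2C_1f_2(\lceil\sqrt n\,\rceil)$.
After $O(\log\log n)$ iterations the argument drops to $2$.
Thus $f_2(n)\leqslant(\log n)^{\alpha}$ for an absolute constant $\alpha$ and all large $n$.

For depth $4$, take $d=2$ and $r=\lceil n/(\log n)^\alpha\rceil$ in \eqref{equ_recursion}.
For large $n$ we have $h_2(r)\leqslant rf_2(n)\leqslant2n$, and so $f_4(n)\leqslant2C_1f_4(\lceil(\log n)^\alpha\rceil)+O(1)$.
The argument becomes bounded after $O(\log^*n)$ iterations, which gives $f_4(n)\leqslant2^{O(\log^*n)}$.

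For logarithmic depth, fix an integer $s\geqslant4C_1$ and put $C_2:=4sC_1$.
We show by induction on $n$ that $h_d(n)\leqslant C_2n$ whenever $d\geqslant2\log_2n+1$.
For $n\leqslant s$ this follows from $h_d(n)\leqslant2n^2$.
For $n>s$ take $r=\lceil n/s\rceil$. Then $r\leqslant2n/s\leqslant n/2$ and $a\leqslant s$, so by \eqref{equ_recursion} and the inductive bound on $h_{d-2}(r)$,
\[
   h_d(n)\leqslant C_1\max\{4sn,\ n+2C_2n/s\}\leqslant C_2n .
\]

The resulting circuit has size $O(n)$, depth $O(\log n)$, and $O(n^3)$ paths from inputs to outputs.
It remains to reduce its fan-in.
Discard all edges and internal vertices which lie on no such path, and let $\pi(x)$ be the number of paths from the inputs to a vertex $x$.
If $x$ has incoming edges, then $\pi(x)$ is the sum of $\pi(x')$ over the edges $x'\to x$.
By Kraft's inequality, the sum at $x$ can be computed by a binary tree in which the summand $x'$ has depth at most $\log_2(\pi(x)/\pi(x'))+1$.
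Substitute these trees for the vertices.
The size stays $O(n)$.
Along any path the logarithms telescope, so the depth grows by at most $\log_2O(n^3)$.
\end{proof}

\begin{cor}\label{cor_trilinear}
There is an absolute constant $c>0$ with the following property.
For every linear test $L$ on $\kk^n\otimes\kk^n\otimes\kk^n$, some trilinear form $F$ with an arithmetic circuit of fan-in two, size $O(n)$ and depth $O(\log n)$ satisfies $\rk L(F)\geqslant c\rho_L$.
\end{cor}

\begin{proof}
Let $X$ be the set of simple tensors.
Every linear test satisfies $\rho_L\leqslant8n\,\rho_L(X)$ by \cite{EGOW}, see \cite{Buc} for the better factor $6n-4$.
We recall the reason, which is valid in any characteristic.
Over the field of rational functions in three vectors $u,v,w$, factor $L(u\otimes v\otimes w)=PQ$ with inner dimension $\rho_L(X)$.
Each $L(F)$ is a combination of third derivatives of $PQ$.
In each term of the Leibniz rule $P$ or $Q$ is differentiated at most once, so $\rk L(F)\leqslant2(3n+1)\rho_L(X)$.

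Use Lemma~\ref{lem_general_steps} with $s=n$ and apply this bound to $L^n$. We get $\rho_L\leqslant2Z+8Z$.
By Lemma~\ref{lem_iteration}(b), some form $F(x,y,z)=\sum_{j=1}^n(Ax)_j(By)_j(Cz)_j$ attains $\rho_L/10$.
This form is linear in each of the matrices $A,B,C$.
Replace them one after another using Theorem~\ref{thm_circuits}.
\end{proof}

\section{Nonlinear tests}\label{sec_nonlinear}

Here we show that any barrier for linear tests implies one for tests of higher degree.
The linear tests that we use are compressions of the restrictions of a given test to the finite subschemes $\operatorname{Spec}\kk[\theta]/(\theta^\ell)$ of a line.

\begin{thm}\label{thm_transfer}
Suppose $\kk$ has characteristic $0$.
Let $X\subset W$, $N\geqslant 1$ and $g\geqslant1$ be such that for any linear tests $L_1,\dots,L_N$ on $W$ some $x\in X$ satisfies $\rk L_\nu(x)\geqslant\rho_{L_\nu}/g$ for all $\nu$.
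Let $M_1,\dots,M_N$ be tests of degree at most $D$, where $D\geqslant1$, let $0<\eps<1$, and let $T\geqslant8g(D/\eps)^3$ be an integer.
Then some linear combination $y$ of $T$ elements of $X$ satisfies $\rk M_\nu(y)\geqslant(1-\eps)\rho_{M_\nu}$ for all $\nu$.
\end{thm}

\begin{proof}
Put $q:=\lfloor2D/\eps\rfloor$.
First consider one of the tests, $M\colon W\to\Hom(E,F)$.
We may assume $\rho:=\rho_M>0$. Fix $w\in W$ with $\rk M(w)=\rho$.
For $y\in W$ let
\[
   G(\theta):=M\bigl((1-\theta)y+\theta w\bigr).
\]
This matrix has rank $\rho$ over $\kk(\theta)$.
Its Smith form over $\kk[[\theta]]$ is $G=P\Delta Q$, where $P,Q$ are invertible and the only nonzero entries of $\Delta$ are the diagonal entries $\theta^{a_1},\dots,\theta^{a_\rho}$.
Exactly $\rk M(y)$ of the exponents $a_i$ are zero.
A nonzero $\rho\times\rho$ minor of $G$ has degree at most $D\rho$ and is divisible by $\theta^{\sum a_i}$. Hence $\sum a_i\leqslant D\rho$.

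For $1\leqslant\ell\leqslant q$ let $J^\ell(y)$ be the $\kk$-linear map
\[
   E\otimes\kk[\theta]/(\theta^\ell)\longrightarrow F\otimes\kk[\theta]/(\theta^\ell)
\]
given by $G$.
It depends polynomially on $y$, so $J^\ell$ is a test on $W$, and $J^1=M$. Define
\[
   \Psi(y):=\sum_{\ell=1}^q\bigl(\ell\rho-\rk J^\ell(y)\bigr)=\sum_{\ell=1}^q\sum_{i=1}^{\rho}\min(a_i,\ell).
\]
Then $0\leqslant\Psi(y)\leqslant qD\rho$.

We claim that the compression of $J^\ell$ at $y$ satisfies
\begin{equation}\label{equ_jet}
   \rk\,(J^\ell)_y(w-y)=\#\{i\mid a_i=\ell\}.
\end{equation}
Indeed, $d_yJ^\ell(w-y)$ is multiplication by $(1-\theta)G'$, where the prime denotes $d/d\theta$.
The unit $1-\theta$ does not affect the rank of the induced map from the kernel to the cokernel.
In the sum $G'=P'\Delta Q+P\Delta'Q+P\Delta Q'$, the first term vanishes on $\ker J^\ell(y)$ and the last one takes values in the image of $J^\ell(y)$.
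So it suffices to consider a single entry $\theta^a$ of $\Delta$, and the map induced by $a\theta^{a-1}$ from the kernel to the cokernel of $\theta^a$ on $\kk[\theta]/(\theta^\ell)$.
This map is clearly zero if $a=0$ or $a>\ell$.
If $0<a<\ell$, it sends the generator $\theta^{\ell-a}$ of the kernel to $a\theta^{\ell-1}\in(\theta^a)$, so it is zero again.
If $a=\ell$, it has rank one, because $\ell\neq0$ in $\kk$. This proves \eqref{equ_jet}.

Say that $M$ is \emph{deficient} at $y$ if $\rk M(y)<(1-\eps)\rho$.
In that case more than $\eps\rho$ of the exponents are positive, while at most $D\rho/(q+1)<\eps\rho/2$ of them exceed $q$.
By \eqref{equ_jet} there is $\ell\leqslant q$ such that the linear test $(J^\ell)_y$ has maximal rank greater than $\eps\rho/(2q)$.

Now return to all $N$ tests, each with its own $w$, $J^\ell$ and $\Psi$.
Start from $y=0$ and repeat the following step $T$ times.
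For each deficient test choose $\ell$ as above.
The hypothesis provides $x\in X$ at which each of the chosen compressions attains at least the fraction $1/g$ of its maximal rank.
Replace $y$ by $y+cx$ for a general $c\in\kk$.
By Lemma~\ref{lem_compression}(a), none of the ranks $\rk J^\ell(y)$ of any test decreases, and for each deficient test $\Psi$ drops by more than $\eps\rho/(2qg)$.

Since $\rk M(y)$ never decreases, a test which is deficient at the end was deficient in every step.
Its function $\Psi$ has then dropped by more than $T\eps\rho/(2qg)$, which is at least $qD\rho$ because $T\geqslant2gq^2D/\eps$.
This is impossible, so no test is deficient at the end.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_nonlinear}]
For (i), apply Theorem~\ref{thm_transfer} to $X=\cN(r,t)$ and $g=4$, as allowed by Theorem~\ref{thm_rigidity}.
A linear combination of $T$ elements of $\cN(r,t)$ lies in $\cN(Tr,Tt)$.
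For (ii), take $N=1$, $g=8$, and let $X$ consist of the matrices computed by the first class of circuits in Theorem~\ref{thm_circuits}.
Combine the outputs of the $T$ circuits by binary trees.
\end{proof}

\appendix
\section{Appendix: sharpness}\label{sec_appendix}

We recall the standard arguments with submatrices, which show that the bounds for rigidity can only be improved by constant factors.

First suppose $s$ divides $m$ and $n$.
Cut $A\in\Mat_{m\times n}$ into $mn/s^2$ submatrices of size $s\times s$, and let $L(A)$ be their direct sum.
Then $\rho_L=mn/s$, $\kappa_1=mn/s^2$ and $\rk L(E_{ij})=1$.
Thus $\rho_L^2=\kappa_1\sum_{i,j}\rk L(E_{ij})$, and for $s=2r$ and a general $A$ the right hand side of \eqref{equ_method} equals $mn/(4r)$.
This matches both claims of Theorem~\ref{thm_sqrt}.
Moreover, every $A\in\cN(r,t)$ satisfies
\[
   \rk L(A)\leqslant\Bigl(\frac rs+\frac{st}n\Bigr)\rho_L .
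\]
For $s=16r$ and $t\leqslant n/(128r)$ this is less than $\rho_L/4$.
So Theorem~\ref{thm_rigidity} requires $t=\Omega(n/r)$ already for $N=1$.

Next we use the argument behind \eqref{equ_classical}.
Suppose $m\geqslant n\geqslant2s$, where $s=5r$, and take as tests all the $s\times s$ submatrices.
Then $\ln N=O(r\log(m/r))$.
Let $A=A_1+A_2\in\cN(r,t)$, where
\[
   t\leqslant\min\Bigl\{\frac n4,\ \frac n{4s}\ln\frac ms\Bigr\}.
\]
A uniformly random set of $s$ columns avoids the support of a given row of $A_2$ with probability at least
\[
   \prod_{j=0}^{s-1}\Bigl(1-\frac t{n-j}\Bigr)\geqslant\Bigl(1-\frac{2t}n\Bigr)^s\geqslant e^{-4st/n}\geqslant\frac sm .
\]
Hence $A_2$ vanishes on some $s\times s$ submatrix.
The corresponding test has maximal rank $s$, but its rank at $A$ is at most $r<s/4$.
Consequently, for this family of tests the least $t$ for which the conclusion of Theorem~\ref{thm_rigidity} holds has order $\min\{n,\frac nr\log\frac mr\}$.

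\begin{thebibliography}{99}

\bibitem{Alm} J.~Alman, \emph{Superlogarithmic-rank matrix rigidity for the Walsh--Hadamard transform}, arXiv:2608.06592, 2026.

\bibitem{BBJP} V.~Bhargava, M.~Bl\"aser, G.~Jindal, A.~Pandey, \emph{A deterministic PTAS for the algebraic rank of bounded degree polynomials}, Proceedings of SODA 2019.

\bibitem{BJP} M.~Bl\"aser, G.~Jindal, A.~Pandey, \emph{A deterministic PTAS for the commutative rank of matrix spaces}, Theory of Computing 14 (2018).

\bibitem{Buc} J.~Buczy\'nski, \emph{Cactus barriers}, arXiv:2602.11309, 2026.

\bibitem{DDPW} D.~Dolev, C.~Dwork, N.~Pippenger, A.~Wigderson, \emph{Superconcentrators, generalizers and generalized connectors with limited depth}, Proceedings of STOC 1983.

\bibitem{DKSS} Z.~Dvir, S.~Kopparty, S.~Saraf, M.~Sudan, \emph{Extensions to the method of multiplicities, with applications to Kakeya sets and mergers}, SIAM J. Comput. 42 (2013), 2305--2328.

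\bibitem{EGOW} K.~Efremenko, A.~Garg, R.~Oliveira, A.~Wigderson, \emph{Barriers for rank methods in arithmetic complexity}, Proceedings of ITCS 2018; arXiv:1710.09502.

\bibitem{Fla} H.~Flanders, \emph{On spaces of linear transformations with bounded rank}, J. London Math. Soc. 37 (1962), 10--16.

\bibitem{Fri} J.~Friedman, \emph{A note on matrix rigidity}, Combinatorica 13 (1993), 235--239.

\bibitem{Gal} M.~Ga{\l}\k{a}zka, \emph{Vector bundles give equations of cactus varieties}, Linear Algebra Appl. 521 (2017), 254--262.

\bibitem{GMOW} A.~Garg, V.~Makam, R.~Oliveira, A.~Wigderson, \emph{More barriers for rank methods, via a ``numeric to symbolic'' transfer}, Proceedings of FOCS 2019; arXiv:1904.04299.

\bibitem{Gol} M.~C.~Golumbic, \emph{Combinatorial merging}, IEEE Trans. Comput. C-25 (1976), 1164--1167.

\bibitem{KV} M.~Kumar, B.~L.~Volk, \emph{A polynomial degree bound on equations of non-rigid matrices and small linear circuits}, arXiv:2003.12938, 2020.

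\bibitem{Lok} S.~V.~Lokam, \emph{On the rigidity of Vandermonde matrices}, Theoret. Comput. Sci. 237 (2000), 477--483.

\bibitem{Raz} R.~Raz, \emph{A note on natural-proofs for super-linear lower bounds for linear functions}, preprint, 2026.

\bibitem{SSS} M.~A.~Shokrollahi, D.~A.~Spielman, V.~Stemann, \emph{A remark on matrix rigidity}, Inform. Process. Lett. 64 (1997), 283--285.

\bibitem{Val} L.~G.~Valiant, \emph{Graph-theoretic arguments in low-level complexity}, Proceedings of MFCS 1977, Lecture Notes in Comput. Sci. 53, 162--176.

\end{thebibliography}

\end{document}
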